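\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\EG}{\underline{E}\Gamma}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\title{A converse to quantisation commutes with reduction: the universal index for proper actions of discrete groups}
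\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider invariants of prequantised symplectic manifolds, equipped with maps to a space $Z$, that commute with reduction by circle actions and satisfy excision. No index formula, bordism invariance or continuity is assumed. We show that, once $2$ is inverted, the universal invariant of this kind is the class of the $\Spinc$-Dirac operator in the $K$-homology of $Z$. With one more axiom, there is a rational version for proper, cocompact actions by virtually torsion-free groups. It follows that Landsman's quantisation of such actions is rationally universal precisely when the Baum--Connes assembly map is a rational isomorphism in degree zero. The arguments rest on a stable flexibility property of connections with positive curvature.
\end{abstract}

\tableofcontents

\section{Introduction}

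Guillemin and Sternberg's principle \cite{GS} that \emph{quantisation commutes with reduction} holds for the equivariant index of a $\Spinc$-Dirac operator on a compact symplectic manifold \cite{Meinrenken, TZ}. For proper, cocompact actions by noncompact groups, Landsman proposed to define quantisation by the analytic assembly map \cite{Landsman, HL}. Mathai and Zhang \cite{MZ} proved an asymptotic version of the principle in that setting. Hochs and Song \cite{HS} compared several indices for proper actions with each other and with the assembly map, and proved exact $\Spinc$-versions of the principle for them. All of these results start from an index, and then show that it behaves as a quantisation should.

In this paper, we go in the opposite direction. We start from an arbitrary function on isomorphism classes of prequantised symplectic manifolds. We ask that it commutes with reduction for the simplest circle actions, and that it is unchanged when two manifolds exchange pieces along a common hypersurface. For manifolds with a map to a space $Z$, the universal function of this kind takes values in an Abelian group $\cS(Z)$. Our main result is that the Dirac operator defines an isomorphism
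\[
\cS(Z)[\tfrac12] \cong K_0(Z)[\tfrac12].
\]
So these two relations are a presentation of $K$-homology, away from the prime $2$. There is also a version for finite groups. Together, they determine all rational quantisations of proper, cocompact actions by a virtually torsion-free group $\Gamma$. The universal one takes values in the \emph{topological} side of the Baum--Connes conjecture \cite{BCH}. Landsman's quantisation therefore determines all others if $\Gamma$ is a finitely generated linear group in characteristic zero. For a torsion-free group recently constructed by OpenAI \cite{OpenAI}, it does not.

The model for the proof is Atiyah and Singer's axiomatic characterisation of the index \cite{AS}. Related presentations are those of $K$-homology by Conner and Floyd \cite{CF} and Baum and Douglas \cite{BD}, and that of algebraic cobordism by Levine and Pandharipande \cite{LP}. Betke and Kneser's theorem \cite{BK} on valuations of lattice polytopes is a combinatorial analogue. Bordism was used to study quantisation in \cite{CKT, GGK}. Here we are given neither bordism invariance nor a value on pairs of a manifold and a $K$-theory class, and we may only use closed symplectic manifolds. The first step is therefore to extend an invariant to $K$-theory, by showing that positive connections are stably flexible. The last step uses Fine and Panov's idea \cite{FP} of dominating manifolds by twistor spaces.

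The results have some limitations. We do not settle the prime $2$ for general $Z$. For groups with torsion, the result is rational. Connected noncompact groups, such as the semisimple groups in \cite{HS}, are not treated.

\subsection*{Overview}

In Section \ref{sec prelim}, we give the axioms and state the results. Section \ref{sec positive} is about positive connections, and leads to the extension of an invariant to $K$-theory, Proposition \ref{prop extension}. In Section \ref{sec funct}, we show that this extension commutes with all wrong-way maps, Proposition \ref{prop funct}. The main results are deduced from this in Subsection \ref{sec proofs}.

\section{Preliminaries and results} \label{sec prelim}

Throughout this paper, $K$ is a finite group, which may be trivial, and $Z$ is a $K$-CW complex. Unless stated otherwise, all manifolds, maps, bundles, connections and homotopies are $K$-equivariant, and manifolds are closed. They may have components of different dimensions. Vector bundles are Hermitian, and connections are unitary. If $E$ has a connection with curvature $R^E$, we write $F^E := \frac{i}{2\pi}R^E$. We write $K^0(X)$ for the $K$-equivariant $K$-theory of $X$, and $K_0^K(Z)$ for equivariant $K$-homology with compact supports.

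The results in this section are proved in Subsection \ref{sec proofs}.

\subsection{Cycles and their indices}

A \emph{prequantised manifold} is a manifold $M$, with a line bundle $L$ and a connection on $L$, such that $\omega := F^L$ is symplectic.

\begin{definition}
A \emph{cycle} over $Z$ is a prequantised manifold $(M,L)$ with a continuous map $\varphi\colon M \to Z$. An \emph{isomorphism} of cycles is a diffeomorphism, covered by an isomorphism of line bundles with connections, that intertwines the maps to $Z$ up to homotopy.
\end{definition}

A compatible almost complex structure on $M$ defines a $\Spinc$-Dirac operator, and hence a class $[M] \in K_0^K(M)$. The \emph{index} of a cycle is
\[
Q(M) := \varphi_*(L \cap [M]) \quad \in K_0^K(Z).
\]
If $K$ is trivial and $Z$ is a point, this is the Riemann--Roch number $\RR(M,L)$.

\subsection{The axioms}

Let $q$ be a function from isomorphism classes of cycles to an Abelian group, additive under disjoint unions.

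Suppose the circle $\T$ acts on a cycle $M$. By this we mean that it acts on $(M,L)$, commutes with $K$, and preserves the connection and $\varphi$. Let $h\colon M \to \mathbb{R}$ be the Kostant momentum map, normalised so that its value at a fixed point is the weight of the action on $L$. We call the action \emph{simple} if there are integers $a<b$ such that $h(M) \subset [a,b]$, the action is trivial on $h^{-1}\{a,b\}$, and it is free on the complement of this set, which is dense. Then for every $k \in \Z$, the \emph{reduced space}
\[
M_k := h^{-1}(k)/\T
\]
is a cycle, possibly empty. Its line bundle is the quotient of $L \otimes \C_{-k}$, where $\C_{-k}$ is the character of weight $-k$.

\begin{description}
\item[(R) Reduction.] For every simple circle action,
\[
q(M) = \sum_{k \in \Z} q(M_k).
\]
\item[(E) Excision.] For $j=1,2$, let $M_j = A_j \cup B_j$ be a cycle, divided into two parts by a hypersurface. Suppose that neighbourhoods of the two hypersurfaces are identified, preserving the sides, the line bundles with their connections, and the maps to $Z$. Then
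\[
q(A_1 \cup B_1) + q(A_2 \cup B_2) = q(A_1 \cup B_2) + q(A_2 \cup B_1).
\]
\end{description}
Axiom (R) follows from the Guillemin--Sternberg principle, by forgetting the circle action. Axiom (E) holds for every bordism invariant, and for every integral of a locally defined density.

For nontrivial $K$, we need a consequence of the principle for non-Abelian groups. Let $(X,L)$ be a cycle, $H$ a compact, connected Lie group, and $B \to X$ a principal $H$-bundle with connection. A prequantised $H$-manifold $(Y, L_Y)$ defines a bundle $B \times_H Y \to X$. On it we have the line bundle $(B \times_H L_Y) \otimes L$, with its induced connection. We call this bundle \emph{weakly coupled} if its curvature plus $sF^L$ is symplectic for all $s \geq 0$. This can always be achieved by replacing $L$ by a power.

\begin{description}
\item[(S) Stages.] If $Y_1$ and $Y_2$ have the same index in $R(H)$, and both associated bundles are weakly coupled, then
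\[
q(B \times_H Y_1) = q(B \times_H Y_2).
\]
\end{description}
This is what the principle predicts, since $B \times_H Y$ is a reduction by $H$ of the product of $Y$ with a manifold that does not depend on $Y$.

\begin{definition}
The function $q$ is a \emph{quantisation} if it satisfies (R) and (E), and, if $K$ is nontrivial, also (S). We write $\cS_K(Z)$ for the Abelian group generated by the isomorphism classes of cycles, subject to additivity and these relations. For trivial $K$, we write $\cS(Z)$.
\end{definition}
So quantisations are the same as homomorphisms defined on $\cS_K(Z)$.

\begin{proposition} \label{prop index axioms}
The index is a quantisation. Hence it defines a homomorphism $Q\colon \cS_K(Z) \to K_0^K(Z)$.
\end{proposition}

\subsection{The universal quantisation}

\begin{theorem} \label{thm main}
Let $K$ be trivial. For every CW complex $Z$, the index is an isomorphism
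\[
Q\colon \cS(Z)[\tfrac12] \xrightarrow{\cong} K_0(Z)[\tfrac12].
\]
\end{theorem}

\begin{theorem} \label{thm finite}
For every finite group $K$ and every $K$-CW complex $Z$, the index is an isomorphism
\[
Q\colon \cS_K(Z) \otimes \Q \xrightarrow{\cong} K_0^K(Z) \otimes \Q.
\]
If $Z$ is a closed symplectic $K$-manifold, then $Q\colon \cS_K(Z) \to K_0^K(Z)$ is itself an isomorphism.
\end{theorem}

Combined with the Chern character, Theorem \ref{thm main} gives an explicit list of all numerical quantisations.

\begin{corollary} \label{cor higher RR}
Let $K$ be trivial. For every $\Q$-valued quantisation $q$, there is a unique $\theta \in \prod_j H^{2j}(Z;\Q)$ such that for all cycles,
\[
q(M) = \int_M e^{\omega} \Td(M)\, \varphi^*\theta.
\]
Every $\theta$ occurs.
\end{corollary}

\subsection{Proper actions and Landsman's quantisation}

Let $\Gamma$ be a countable group with a torsion-free normal subgroup $\Gamma_0$ of finite index. Let $\EG$ be its classifying space for proper actions, and take
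\[
K = \Gamma/\Gamma_0, \qquad Z = \EG/\Gamma_0.
\]
Pulling back along $\EG \to Z$ identifies cycles over $Z$ with prequantised, not necessarily compact, manifolds on which $\Gamma$ acts properly and cocompactly. We call these \emph{$\Gamma$-cycles}. We have $K_0^K(Z) = K_0^{\Gamma}(\EG)$. If $\Gamma$ is torsion-free, we take $\Gamma_0 = \Gamma$, so that (S) is not imposed.

Consider the assembly map \cite{BCH}
\[
\mu\colon K_0^{\Gamma}(\EG) \to K_0(C^*_r\Gamma).
\]
\emph{Landsman's quantisation} is $\mu \circ Q$. (The next result also holds for the maximal group $C^*$-algebra, used in \cite{Landsman, HL}.)

\begin{corollary} \label{cor Landsman}
The universal quantisation of $\Gamma$-cycles with values in a rational vector space is the index in $K_0^{\Gamma}(\EG) \otimes \Q$. In particular,
\begin{itemize}
\item all $\Q$-valued quantisations factor through Landsman's, via homomorphisms $K_0(C^*_r\Gamma) \to \Q$, if and only if $\mu \otimes \Q$ is injective;
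\item Landsman's quantisation is rationally universal if and only if $\mu \otimes \Q$ is bijective.
\end{itemize}
\end{corollary}

The map $\mu$ is injective for countable linear groups \cite{GHW}. So the first point applies to all finitely generated linear groups in characteristic zero, such as $\mathrm{SL}_n(\Z)$. By recent work of Ma, Tiwari and Yu \cite{MTY}, $\mu$ is bijective for cocompact lattices in connected, linear, semisimple Lie groups, so the second point applies to those. On the other hand, in \cite{OpenAI} a finitely generated torsion-free group is constructed for which the kernel of $\mu$ has an element of infinite order. For that group, there is a $\Q$-valued quantisation that does not factor through $K_0(C^*_r\Gamma)$.

\subsection{Independence of the axioms}

None of the axioms can be left out, even if $Z$ is a point.

\begin{example}
Let $K$ be trivial. The symplectic volume satisfies (E), but not (R).

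For a simple circle action on a connected manifold $M$, all nonempty reduced spaces are connected and have the same Todd genus as $M$. So the product of the Todd genus and $\RR(M,L)$, extended additively from connected manifolds, satisfies (R). It is $1$ on a point and $0$ on a torus, so it is not a multiple of $\RR$.
\end{example}

\begin{example}
Let $K$ be a nontrivial perfect group, and set $q(M) := \RR(M^K, L)$. If $K$ preserves a free $\T$-orbit, then it acts on it through a character, and hence trivially. So $(M_k)^K = (M^K)_k$, and $q$ satisfies (R) and (E). It is $1$ on a point, and $0$ on the projective space of any nontrivial irreducible representation. If it factored through $Q(M) \in R(K)$, it would therefore be the multiplicity of the trivial representation. But it vanishes on a free $K$-orbit.
\end{example}

\section{Positive connections} \label{sec positive}

From now on, we write $\cS := \cS_K(Z)$, and use square brackets for the classes of cycles in $\cS$. In this section, we associate an element of $\cS$ to every $K$-theory class on a symplectic manifold over $Z$. Only axiom (R) is used. Bundles may be assumed to have constant rank, by treating the $K$-orbits of components separately.

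\subsection{Projective bundles}

We will use the following form of Moser's lemma.

\begin{lemma} \label{lem Moser}
Two connections on a line bundle $L \to M$ define isomorphic cycles if they are joined by a smooth path of connections with symplectic curvatures.
\end{lemma}
\begin{proof}
Let $\alpha_s$ be the connection forms on the unit circle bundle of $L$. Let $v_s$ be the $\alpha_s$-horizontal vector field with $\iota_{v_s}d\alpha_s = -\dot\alpha_s$. Its flow commutes with $K$ and the structure group, and pulls $\alpha_s$ back to $\alpha_0$. It covers an isotopy of $M$, so it preserves the homotopy class of $\varphi$.
\end{proof}

Let $E \to X$ be a vector bundle with a connection. Let $\pi\colon \PP(E) \to X$ be the bundle of lines in $E$, and $t = t_E \subset \pi^*E$ the tautological line bundle with its induced connection. We give the fibres the conjugate of their usual complex structure. Then horizontal and vertical vectors are orthogonal for $F^t$. On the fibres, $F^t$ is the Fubini--Study form $\omega_{\FS}$. On horizontal vectors at the line through a unit vector $v$, it equals $\langle F^E v, v\rangle$. (Compare \cite{Weinstein}.) We omit pullbacks of $K$-theory classes from the notation. With these conventions,
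\begin{equation} \label{eq proj K}
\pi_!(t^a) = S^aE \quad (a \geq 0), \qquad \sum_j (-1)^j \Lambda^jE \cdot t^{-j} = 0,
\end{equation}
and the powers of $t$ generate $K^0(\PP(E))$ over $K^0(X)$.

\begin{definition}
Let $J$ be an almost complex structure on $X$. A bundle $E$ with a connection is \emph{$J$-positive} if the Hermitian endomorphism $F^E(\xi, J\xi)$ is positive definite for all nonzero $\xi \in TX$. It is \emph{$J$-semipositive} if these endomorphisms are positive semidefinite.
\end{definition}

If $E$ is $J$-positive, then $F^t$ tames the sum of $J$ and the complex structure on the fibres. So a map $\varphi\colon X \to Z$ makes $(\PP(E), t)$ a cycle. We write
\[
\langle E \rangle := [\PP(E), t] \quad \in \cS.
\]

\begin{lemma} \label{lem additive}
The class $\langle E \rangle$ is constant along paths of $J$-positive connections. If $E$ and $F$ are $J$-positive, then $\langle E \oplus F \rangle = \langle E \rangle + \langle F \rangle$.
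\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem Moser}. For the second, let $\T$ act on $F$ by scalars. The action on $\PP(E \oplus F)$ is simple. Its momentum map takes the value $|v_F|^2$ at the line through a unit vector $(v_E, v_F)$. The reduced spaces at the integers $0$ and $1$ are $\PP(E)$ and $\PP(F)$. Now apply (R).
\end{proof}

\subsection{Almost holomorphic maps}

We use the symplectic version of Kodaira's embedding theorem, due to Borthwick and Uribe \cite{BU}. See also \cite{MM}.

\begin{theorem}[Borthwick--Uribe] \label{thm BU}
Let $(X,L)$ be a prequantised manifold, $J$ a compatible almost complex structure, and $g = \omega(\cdot, J\cdot)$. For all large $k$, there are embeddings $f_k$ of $X$ into complex projective spaces, such that
\[
k^{-1}f_k^*\omega_{\FS} \to \omega \quad \text{and} \quad k^{-1}f_k^*g_{\FS} \to g
\]
uniformly, as $k \to \infty$.
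\end{theorem}

The Segre product of the $K$-translates of $f_k$ is an equivariant embedding into $\PP(V)$, for a unitary representation $V$ of $K$. It has the same properties, with $k$ replaced by $k|K|$. So we may take the maps $f_k$ to be equivariant. Note also that every invariant symplectic form can be approximated by invariant forms of which a positive multiple is the curvature of an equivariant line bundle. (Approximate by a rational form, prequantise a multiple, and take the tensor product of the $K$-translates.)

Let $J$ be any almost complex structure on $X$, and $f\colon X \to \PP(V)$ a smooth map. For $\xi \in TX$, define $u$ and $w$ by
\[
df(\xi) = u+w, \qquad df(J\xi) = i(u-w).
\]
We call $J$ \emph{admissible} if there is an $f$ such that
\begin{equation} \label{eq admissible}
|u|^2 > 2|w|^2 \quad \text{for all $\xi \neq 0$.}
\end{equation}
This is an open condition on $J$.

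\begin{lemma} \label{lem admissible}
An almost complex structure compatible with a symplectic form is admissible.
\end{lemma}
\begin{proof}
We have
\[
|u|^2 - |w|^2 = f^*\omega_{\FS}(\xi, J\xi), \qquad |u|^2 + |w|^2 = \tfrac12\bigl(|df(\xi)|^2 + |df(J\xi)|^2\bigr).
\]
Condition \eqref{eq admissible} says that the ratio of these two numbers exceeds $1/3$. Let $J$ be compatible with $\omega$. Choose $\omega'$ close to $\omega$, with a prequantisable multiple, and $J'$ close to $J$ and compatible with $\omega'$. Apply Theorem \ref{thm BU} to that multiple and to $J'$. For large $k$, the ratio for $f_k$ and $J$ is uniformly close to $1$.
\end{proof}

Fix $J$ and $f$ satisfying \eqref{eq admissible}. Set $H := f^*t$ and $T := f^*T\PP(V)$, with their pulled back connections. By the formula for the curvature of projective space,
\[
\begin{split}
F^H(\xi, J\xi) &= |u|^2 - |w|^2, \\
\langle F^T(\xi, J\xi)v, v\rangle &= (|u|^2 - |w|^2)|v|^2 + |\langle u, v\rangle|^2 - |\langle w, v\rangle|^2.
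\end{split}
\]
So $H$ and $T$ are $J$-positive.

\begin{lemma} \label{lem Koszul}
For every $j \geq 0$, the bundle $\Lambda^jV^* \otimes H^j$ is joined to $\Lambda^{j-1}T \oplus \Lambda^jT$ by a path of $J$-semipositive connections.
\end{lemma}
\begin{proof}
The Euler sequence gives an orthogonal decomposition $V^* \otimes H = \C \oplus T$, and hence
\[
\Lambda^jV^* \otimes H^j = \Lambda^{j-1}T \oplus \Lambda^jT.
\]
Let $\nabla^1$ be the connection on the left hand side, and $\nabla^0$ the direct sum connection on the right hand side. Both are $J$-semipositive. The connection $\nabla^0$ is the diagonal part of $\nabla^1$, so $\beta := \nabla^1 - \nabla^0$ is off-diagonal. The curvature of $\nabla^0 + s\beta$ is
\[
R^0 + s\, d^{\nabla^0}\beta + s^2 \beta \wedge \beta.
\]
Only the middle term is off-diagonal. It vanishes, because the curvature $R^1$ of $\nabla^1$ is scalar. So the curvature of $\nabla^0 + s\beta$ is $(1-s^2)R^0 + s^2R^1$, and the claim follows.
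\end{proof}

\subsection{Stable flexibility}

Let $\cP(X,J)$ be the Abelian group generated by isomorphism classes of $J$-positive bundles with connections. The relations are additivity under direct sums, and invariance along paths of $J$-positive connections.

\begin{proposition} \label{prop flexible}
If $J$ is admissible, then forgetting connections is an isomorphism $\cP(X,J) \cong K^0(X)$.
\end{proposition}
\begin{proof}
Tensoring with $J$-semipositive bundles defines commuting endomorphisms of $\cP(X,J)$. By Lemma \ref{lem Koszul}, they satisfy
\[
\sum_j (-1)^j \Lambda^jV^* \cdot H^j = \sum_j (-1)^j (\Lambda^{j-1}T + \Lambda^jT) = 0.
\]
The term on the left with $j=0$ is the identity, and all others are divisible by $H$. So $H$ acts invertibly on $\cP(X,J)$.

Let $E$ be any bundle with a connection. Then $E \otimes H^k$ is $J$-positive for large $k$, and the element
\[
H^{-k} \cdot (E \otimes H^k) \quad \in \cP(X,J)
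\]
does not depend on $k$. It does not depend on the connection either, since the line segment between two connections becomes $J$-positive after tensoring with a large power of $H$. It is additive in $E$. So we obtain a homomorphism $K^0(X) \to \cP(X,J)$, which is inverse to the forgetful map.
\end{proof}

\subsection{Extending quantisation to $K$-theory}

By a \emph{symplectic manifold over $Z$}, we mean a manifold $X$ with a map $\varphi\colon X \to Z$ and a \emph{deformation class}: a path component of the space of invariant symplectic forms. The cohomology class of the form may vary along paths.

\begin{proposition} \label{prop extension}
For every symplectic manifold $X$ over $Z$, there is a unique homomorphism
\[
q_X\colon K^0(X) \to \cS
\]
such that $q_X(E) = \langle E \rangle$ whenever $E$ is $J$-positive, for a $J$ compatible with a form in the deformation class. In particular, $[X,L] = q_X(L)$ for every cycle $(X,L)$.
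\end{proposition}
\begin{proof}
For every admissible $J$, Lemma \ref{lem additive} and Proposition \ref{prop flexible} give a unique homomorphism $q_{X,J}$ with $q_{X,J}(E) = \langle E \rangle$ for all $J$-positive $E$. The group $K^0(X)$ is generated by finitely many $J$-positive bundles, and these remain positive for nearby almost complex structures. So $q_{X,J}$ is locally constant in $J$. The almost complex structures compatible with forms in a given deformation class are admissible by Lemma \ref{lem admissible}, and form a connected set. For the last claim, note that $(\PP(L), t) = (X,L)$.
\end{proof}

The next lemma will let us check identities after twisting by a high power of a line bundle.

\begin{lemma} \label{lem twist}
Let $\ell$ be a line bundle on a manifold $Y$, and $k_0 \geq 0$. Every $y \in K^0(Y)$ is an integral linear combination of the classes $y\ell^k$, for $k \geq k_0$.
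\end{lemma}
\begin{proof}
The ring $K^0(Y)$ is finitely generated as an Abelian group. So $\ell^{-1}$ is integral over $\Z$, which implies that $\ell^{-1} \in \Z[\ell]$. Hence $1 \in \ell^{k_0}\Z[\ell]$.
\end{proof}

\section{Functoriality} \label{sec funct}

A map $g\colon X \to P$ between symplectic manifolds induces a wrong-way map $g_!\colon K^0(X) \to K^0(P)$, determined by $g_!x \cap [P] = g_*(x \cap [X])$. We show that $q_P \circ g_! = q_X$ if $g$ is a map over $Z$. We do this first for projections of projective bundles, and then for embeddings.

\subsection{Slicing projective bundles}

Let $X$ be a symplectic manifold over $Z$. Choose a line bundle $L$ whose curvature $\omega$ is in the deformation class. Let $E_1, \ldots, E_r$ be vector bundles on $X$, and
\[
Y = \PP(E_1) \times_X \cdots \times_X \PP(E_r),
\]
with tautological line bundles $t_1, \ldots, t_r$. Given $a_1, \ldots, a_r > 0$, the form
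\begin{equation} \label{eq weak coupling}
k\omega + \sum_i a_iF^{t_i}
\end{equation}
is symplectic for large $k$. We always give $Y$ its deformation class. This does not depend on $\omega$, the connections or the numbers $a_i$. It does not change if an $E_i$ is tensored with a line bundle. It is also the class obtained by forming the projective bundles one at a time, in any order.

\begin{lemma} \label{lem coupling}
Let $G$ be a vector bundle on $X$, and let $a_1, \ldots, a_r$ be positive integers. For all large $k$,
\[
q_Y\Bigl(G L^k \prod_i t_i^{a_i}\Bigr) = \Bigl[\PP(G) \times_X Y,\ t_G L^k \prod_i t_i^{a_i}\Bigr].
\]
\end{lemma}
\begin{proof}
The form \eqref{eq weak coupling} is block diagonal with respect to horizontal and vertical vectors, and its horizontal part is $k\omega + O(1)$. So it has block diagonal compatible almost complex structures $J_k$ that converge as $k \to \infty$. The curvature of $G L^k \prod t_i^{a_i}$ is \eqref{eq weak coupling} plus the horizontal form $F^G$. Hence this bundle is $J_k$-positive for large $k$, and Proposition \ref{prop extension} applies.
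\end{proof}

\begin{lemma} \label{lem slicing}
For nonzero bundles $E$ and $F$ on $X$, all $x \in K^0(X)$ and all $a \geq 1$,
\begin{equation} \label{eq slicing}
q_{\PP(E \oplus F)}(xt^a) = q_{\PP(E)}(xt^a) + \sum_{b=1}^{a-1} q_{\PP(E) \times_X \PP(F)}(x\, t_E^{a-b}t_F^b) + q_{\PP(F)}(xt^a).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem twist}, we may take $x = GL^k$, for a vector bundle $G$ and $k$ so large that Lemma \ref{lem coupling} applies to all terms. The left hand side is then the class of $\PP(G) \times_X \PP(E \oplus F)$, with the line bundle $t_GL^kt^a$. The scalar action by $\T$ on $F$ induces a simple action on this cycle, with momentum map $a|v_F|^2$.

The levels $0$ and $a$ give the first and last terms in \eqref{eq slicing}. For $0<b<a$, the reduced space at $b$ is $\PP(G) \times_X \PP(E) \times_X \PP(F)$. On the unit sphere bundle of $E \oplus F$, the connection form of $t$ is $|v_E|^2\alpha_E + |v_F|^2\alpha_F$, where $\alpha_E$ and $\alpha_F$ are those of $t_E$ and $t_F$. So at level $b$, the bundle $t^a$ descends to $t_E^{a-b}t_F^b$, including connections. The claim now follows from (R).
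\end{proof}

\subsection{Projections}

\begin{proposition} \label{prop projection}
For every projective bundle $\pi\colon \PP(E) \to X$, we have $q_{\PP(E)} = q_X \circ \pi_!$.
\end{proposition}

By Lemma \ref{lem twist}, for any $a_0$ the classes $xt^a$, with $x \in K^0(X)$ and $a \geq a_0$, generate $K^0(\PP(E))$. So Proposition \ref{prop projection} is equivalent to
\begin{equation} \label{eq Sa}
q_{\PP(E)}(xt^a) = q_X(x\, S^aE) \qquad (x \in K^0(X),\ a \geq 1).
\end{equation}
If $K$ is nontrivial, this will follow directly from (S). If $K$ is trivial, we deduce it from (R), using three lemmas.

\begin{lemma} \label{lem split}
Equation \eqref{eq Sa} holds if $E$ is a sum of line bundles.
\end{lemma}
\begin{proof}
It is clear in rank one. If $F$ is a line bundle, then $\PP(E) \times_X \PP(F) = \PP(E)$ and $t_F = F$. So the claim follows by induction, from \eqref{eq slicing} and the equality $S^a(E \oplus F) = \bigoplus_b S^{a-b}E \otimes F^b$.
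\end{proof}

\begin{lemma} \label{lem line summand}
If $E$ has a line bundle as a direct summand, then $q_{\PP(E)}(x) = q_X(x)$ for all $x \in K^0(X)$.
\end{lemma}
\begin{proof}
After tensoring with a line bundle, we may assume that $E = E_0 \oplus \C$, with $E_0 \neq 0$. For $a \geq 1$, \eqref{eq slicing} becomes
\begin{equation} \label{eq cone}
q_{\PP(E)}(xt^a) = q_X(x) + \sum_{b=1}^a q_{\PP(E_0)}(xt^b).
\end{equation}
Hence
\[
q_{\PP(E)}\bigl(y(1-t^{-1})\bigr) = q_{\PP(E_0)}(y|_{\PP(E_0)})
\]
for $y = xt^a$ with $a \geq 2$, and therefore for all $y \in K^0(\PP(E))$. Take $y = xt$, and compare with \eqref{eq cone} for $a=1$.
\end{proof}

\begin{lemma} \label{lem pullback}
If $K$ is trivial, then $q_{\PP(E)}(x) = q_X(x)$ for every nonzero bundle $E$ and all $x \in K^0(X)$.
\end{lemma}
\begin{proof}
Choose a nonzero bundle $F$ with $E \oplus F \cong \C^m$. If $Y$ is $X$, or a fibre product of projective bundles over $X$, set
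\[
\varepsilon_Y(y) := q_{Y \times_X \PP(E)}(y) - q_Y(y) \qquad (y \in K^0(Y)).
\]
We need to show that $\varepsilon_X = 0$.

Applying Lemma \ref{lem slicing} over the bases $\PP(E)$ and $X$, we see that \eqref{eq slicing} holds with $q$ replaced by $\varepsilon$. The pullbacks of $E$ to $\PP(E)$ and $\PP(E) \times_X \PP(F)$ have the summand $t_E$. So $\varepsilon$ vanishes on these two spaces, by Lemma \ref{lem line summand}. Using Lemma \ref{lem split} over both bases, we find that for $a \geq 1$,
\[
\varepsilon_{\PP(F)}(xt^a) = \varepsilon_{\PP(\C^m)}(xt^a) = \varepsilon_X(x\, S^a\C^m).
\]
Now use the second relation in \eqref{eq proj K}, for the bundle $F$. For $a > \rank F$, it gives
\[
0 = \varepsilon_X\Bigl(x \sum_j (-1)^j \Lambda^jF \cdot S^{a-j}(E \oplus F)\Bigr) = \varepsilon_X(x\, S^aE).
\]
So the homomorphism $\varepsilon_X \circ \pi_!$ on $K^0(\PP(E))$ vanishes on $xt^a$ for all large $a$. By Lemma \ref{lem twist}, it vanishes on $x$. Since $\pi_!x = x$, the claim follows.
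\end{proof}

\medskip\noindent\emph{Proof of Proposition \ref{prop projection}.}
Suppose $K$ is trivial. Let $X' \to X$ be the flag bundle of $E$, built as a tower of projective bundles. Then $X' \times_X \PP(E)$ is a tower of projective bundles over $\PP(E)$, and $E$ splits over $X'$. So by Lemmas \ref{lem pullback} and \ref{lem split},
\[
q_{\PP(E)}(xt^a) = q_{X' \times_X \PP(E)}(xt^a) = q_{X'}(x\, S^aE) = q_X(x\, S^aE).
\]

Suppose $K$ is nontrivial. By Lemma \ref{lem twist}, we may take $x = GL^k$, with $k$ large. By Lemma \ref{lem coupling}, the two sides of \eqref{eq Sa} are then the classes of
\[
\bigl(\PP(G) \times_X \PP(E),\ t_Gt_E^aL^k\bigr) \quad \text{and} \quad \bigl(\PP(G \otimes S^aE),\ tL^k\bigr).
\]
These are weakly coupled bundles associated to the product of the unitary frame bundles of $G$ and $E$. If $r$ and $r'$ are the ranks of $G$ and $E$, then both fibres have index $\C^r \otimes S^a\C^{r'}$. So the classes are equal by (S).
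\hfill$\square$

\subsection{Embeddings}

This is the only place where we use excision.

\begin{proposition} \label{prop embedding}
Let $i\colon X \to P$ be a symplectic embedding over $Z$. Then $q_P \circ i_! = q_X$.
\end{proposition}
\begin{proof}
We may assume that $X$ has positive codimension. After perturbing and rescaling the symplectic form on $P$, it is the curvature of a line bundle $L$. Let $\nu \to X$ be the symplectic normal bundle, with a compatible complex structure, and let
\[
\pi\colon P' := \PP(\nu^* \oplus \C) \to X.
\]
Replacing $L$ by a power, we may assume that the curvature of $L' := \pi^*(L|_X) \otimes t$ is a form as in \eqref{eq weak coupling}. The summand $\C$ defines a section $s\colon X \to P'$. It has normal bundle $\nu$, and $s^*L' = L|_X$ as bundles with connections.

By Weinstein's symplectic neighbourhood theorem, we can identify a tubular neighbourhood $U$ of $X$ in $P$ with one in $P'$, preserving symplectic forms and inducing the identity on $X$ and $\nu$. The bundle $L' \otimes L^{-1}$ on $U$ is flat, and trivial as a flat bundle on $X$. So the identification lifts to the line bundles with their connections. After shrinking $U$ and a homotopy of $P \to Z$, it also preserves the maps to $Z$.

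Let $x \in K^0(X)$. Its image under the Thom isomorphism is a compactly supported class on $U$. Write this as $E - W$, where $W$ is the trivial bundle associated to a representation of $K$, and $E$ is identified with $W$ outside a smaller tube $U_0$. Choose a connection on $E$ that is trivial outside $U_0$, and extend $E$ to $P$ and to $P'$ by $W$. Then $E-W$ equals $i_!x$ on $P$, and $s_!x$ on $P'$.

Let $\Sigma \subset U$ be the boundary of a tube containing the closure of $U_0$. For large $k$, we have cycles
\[
\PP(E \otimes L^k) \to P \quad \text{and} \quad \PP(W \otimes L'^k) \to P'.
\]
They agree near the hypersurface $\Sigma \times \PP(W)$. Exchanging the parts inside this hypersurface, we obtain $\PP(W \otimes L^k) \to P$ and $\PP(E \otimes L'^k) \to P'$. So (E) and Proposition \ref{prop extension} imply that for all large $k$,
\[
q_P\bigl(i_!(xL^k)\bigr) = q_{P'}\bigl(s_!(xL^k)\bigr).
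\]
By Lemma \ref{lem twist}, applied on $X$, this also holds for $k=0$. Finally, by Proposition \ref{prop projection},
\[
q_{P'}(s_!x) = q_X(\pi_!s_!x) = q_X(x). \qedhere
\]
\end{proof}

\begin{proposition} \label{prop funct}
Let $X$ and $P$ be symplectic manifolds over $Z$. Let $g\colon X \to P$ be any continuous map that intertwines the maps to $Z$ up to homotopy. Then $q_P \circ g_! = q_X$.
\end{proposition}
\begin{proof}
We may assume that $g$ is smooth. By Theorem \ref{thm BU}, there is an embedding $f\colon X \to \PP(V)$ such that $f^*\omega_{\FS}$ is in the deformation class of $X$. For large $c$, so is $g^*\omega_P + cf^*\omega_{\FS}$. Hence $(g,f)$ is a symplectic embedding into $P \times \PP(V)$, for the form $\omega_P + c\,\omega_{\FS}$. This form is in the deformation class \eqref{eq weak coupling}. Now apply Propositions \ref{prop embedding} and \ref{prop projection}.
\end{proof}

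\subsection{Twistor spaces}

In this subsection, $K$ is trivial. To pass from symplectic manifolds to general spaces, we use two results that were first combined by Fine and Panov \cite{FP}.

\begin{theorem}[Ontaneda \cite{Ontaneda}] \label{thm Ontaneda}
Let $N$ be a closed, connected, oriented manifold of dimension at least $2$, and $\varepsilon>0$. There are a closed, oriented Riemannian manifold $\hat N$ of the same dimension, with sectional curvatures in $[-1-\varepsilon, -1]$, and a smooth map $\hat N \to N$ of degree one.
\end{theorem}

\begin{theorem}[Reznikov \cite{Reznikov}] \label{thm Reznikov}
For every $n \geq 2$ there is an $\varepsilon>0$ with the following property. If $\hat N$ is an oriented Riemannian $2n$-manifold with sectional curvatures in $[-1-\varepsilon,-1]$, then its twistor space, the associated bundle with fibre $\mathrm{SO}(2n)/\mathrm{U}(n)$, has a natural symplectic form.
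\end{theorem}

\begin{lemma} \label{lem twistor}
Let $N$ be a stably almost complex manifold, all of whose components have even dimensions at least $6$. There are a symplectic manifold $P$, a smooth map $p\colon P \to N$ and a class $\beta \in K^0(P)[\frac12]$ such that $p_!\beta = 1$. The dimension of $P$ exceeds that of $N$ by at least $6$, over each component.
\end{lemma}
\begin{proof}
We may assume that $N$ is connected, of dimension $2n$. Let $P$ be the twistor space of a manifold $\hat N$ as in Theorems \ref{thm Ontaneda} and \ref{thm Reznikov}, and $p$ the composition $P \to \hat N \to N$. The fibres of $P \to \hat N$ have dimension $n(n-1) \geq 6$, and Euler characteristic $2^{n-1}$. Let $T_v$ be the vertical tangent bundle, a complex vector bundle, and set
\[
\beta_0 := \sum_j (-1)^j \Lambda^jT_v^*.
\]
The term of lowest degree in $\ch(\beta_0)$ is the Euler class of $T_v$. So by the differentiable Riemann--Roch theorem, $p_!\beta_0$ has rank $\pm 2^{n-1}$. Classes of rank zero are nilpotent, so $p_!\beta_0$ is invertible in $K^0(N)[\frac12]$. Take $\beta := \beta_0 \cdot p^*(p_!\beta_0)^{-1}$.
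\end{proof}

\subsection{Proofs of the results} \label{sec proofs}

\noindent\emph{Proof of Proposition \ref{prop index axioms}.}
The index only depends on the bordism class over $Z$ of the $\Spinc$-structure on $M$ twisted by $L$. The two sides of (E) are bordant. Indeed, let $\Sigma$ be the hypersurface, and attach $A_1 \times [0,1]$, $B_1 \times [0,1]$, $A_2 \times [0,1]$ and $B_2 \times [0,1]$, in this order, to the product of $\Sigma$ with an octagon, along alternate sides. Axiom (S) holds because the index along the fibres of $B \times_H Y \to X$ is the virtual bundle associated to the index of $Y$, see \cite{AS}.

For (R), we use a cutting argument as in \cite{CKT}. For an integer $k \in [a,b]$, let $N_k$ be the symplectic cut \cite{Lerman} of $h^{-1}[k-\frac12, k+\frac12]$. Extend $L$ from the interior of this set to an equivariant line bundle $L_k$ on $N_k$, on which $\T$ has weight $k$ along the fixed point set.

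Consider the level set $\Sigma = h^{-1}(k+\frac12)$, for $a \leq k<b$. It is capped off, in $N_k$ and in $N_{k+1}$, by the disc bundle of $\Sigma \to \Sigma/\T$, with opposite orientations. The weight of $\T$ on the normal bundle of $\Sigma/\T$ is $1$ in $N_k$, and $-1$ in $N_{k+1}$. So its weight on the determinant line bundle of the twisted $\Spinc$-structure is $2k+1$ in the first case, and $2(k+1)-1$ in the second. These are equal. An equivariant extension of a $\Spinc$-structure from $\Sigma$ to the disc bundle is determined by this weight. For two extensions with the same weight differ by a line bundle that descends to $\Sigma/\T \times [0,1]$ and is trivialised at one end. So the two caps are opposite as $\Spinc$-manifolds over $Z$, and
\[
Q(M) = \sum_k \varphi_*(L_k \cap [N_k]).
\]
Moving the cutting levels towards $k$, we deform $N_k$ to a projective bundle over $M_k$, to which $L_k$ and $\varphi$ are pulled back from $M_k$. Since $\pi_!1 = 1$, the $k$'th term equals $Q(M_k)$.
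\hfill$\square$

\medskip
By \eqref{eq proj K}, we have $Q\langle E \rangle = \varphi_*(E \cap [X])$ for positive bundles $E$. Hence for all $x \in K^0(X)$,
\begin{equation} \label{eq Qq}
Q(q_X(x)) = \varphi_*(x \cap [X]).
\end{equation}
Also note that every element of $\cS$ is of the form $q_X(x)$, where $X$ is a disjoint union of cycles.

\medskip\noindent\emph{Proof of Theorem \ref{thm main}.}
We invert $2$ in all groups. Every finite subcomplex $Z_0 \subset Z$ is a homotopy retract of a closed, stably parallelisable manifold $N$ of even dimension at least $6$. (Take the double of a regular neighbourhood of a homotopy equivalent polyhedron in a Euclidean space.) We view $N$ as a manifold over $Z$ via the retraction. Let $p\colon P \to N$ and $\beta$ be as in Lemma \ref{lem twistor}.

Every class in $K_0(Z)$ comes from $K_0(N)$, for a suitable $Z_0$. By Poincar\'e duality, it is the image of $z \cap [N]$, for some $z \in K^0(N)$. By \eqref{eq Qq}, it then equals $Q(q_P(\beta \cdot p^*z))$. So $Q$ is surjective.

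Next, suppose that $Q(q_X(x)) = 0$. Choose $Z_0$ so that it contains $\varphi(X)$, and $\varphi_*(x \cap [X])$ vanishes in $K_0(Z_0)$. The composition $g\colon X \to Z_0 \to N$ is a map over $Z$, up to homotopy, and $g_!x = 0$. After a homotopy, $g$ is smooth and transverse to $p$. Then
\[
Y := X \times_N P
\]
is a closed, stably almost complex manifold, whose components have even dimensions at least $6$. Let $p_X\colon Y \to X$ and $p_P\colon Y \to P$ be the projections, and set $y := p_X^*x \cdot p_P^*\beta$. By base change and the projection formula,
\[
(p_X)_!y = x \cdot g^*p_!\beta = x, \qquad (p_P)_!y = \beta \cdot p^*g_!x = 0.
\]

The manifold $Y$ need not be symplectic, so we apply Lemma \ref{lem twistor} to it. This gives a symplectic manifold $P'$, a map $r\colon P' \to Y$ and a class $\beta'$ with $r_!\beta' = 1$. Set $y' := \beta' \cdot r^*y$, so that $r_!y' = y$. The maps from $P'$ to $Z$ via $X$ and via $P$ are homotopic. Proposition \ref{prop funct}, applied to $p_X \circ r$ and to $p_P \circ r$, now yields
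\[
q_X(x) = q_{P'}(y') = q_P(0) = 0.
\]
So $Q$ is injective.
\hfill$\square$

\medskip\noindent\emph{Proof of Theorem \ref{thm finite}.}
If $Z$ is a closed symplectic manifold, then every cycle satisfies
\[
[M,L] = q_M(L) = q_Z(\varphi_!L),
\]
by Proposition \ref{prop funct}. So $q_Z$ is surjective. By \eqref{eq Qq}, $Q \circ q_Z$ is the Poincar\'e duality isomorphism. Hence $Q$ is an isomorphism.

Now let $Z$ be arbitrary, and tensor all groups with $\Q$. For a cyclic subgroup $C<K$, let $R'(C) \subset R(C)$ be the ideal of characters supported on the generators of $C$. By the rational decomposition of equivariant $K$-homology \cite{ASeg, Luck}, induction defines an isomorphism
\begin{equation} \label{eq decomp}
\bigoplus_{(C)} \bigl(K_0(Z^C) \otimes R'(C)\bigr)_{N_K(C)} \xrightarrow{\cong} K_0^K(Z),
\end{equation}
natural in $Z$. The sum runs over the conjugacy classes of cyclic subgroups, and the subscript denotes coinvariants under the normaliser.

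Let $(Y,L)$ be a non-equivariant cycle over $Z^C$, and $\chi$ a one-dimensional character of $C$. Let $C$ act trivially on $Y$, and by $\chi$ on $L$. This induces a cycle $K \times_C Y$ over $Z$, whose class in $\cS_K(Z)$ satisfies (R) and (E) as a function of $(Y,L)$. So by Theorem \ref{thm main}, we obtain a homomorphism
\[
\Phi_C\colon K_0(Z^C) \otimes R(C) \to \cS_K(Z).
\]
It maps $\varphi_*(y \cap [Y]) \otimes \chi$ to $q_{K \times_C Y}(y \otimes \chi)$, as one sees by taking $y$ to be a positive bundle. It is invariant under $N_K(C)$, because conjugate data induce isomorphic cycles. Via \eqref{eq decomp}, the maps $\Phi_C$ therefore define a homomorphism
\[
\Phi\colon K_0^K(Z) \to \cS_K(Z).
\]
By \eqref{eq Qq}, $Q \circ \Phi$ is the identity.

It remains to show that every class $q_X(x)$ is in the image of $\Phi$. The fixed point sets $X^C$ are symplectic submanifolds of $X$. By \eqref{eq decomp} for the space $X$, and Poincar\'e duality, $x$ is a sum of images of classes $y \otimes \rho \in K^0(X^C) \otimes R'(C)$ under the wrong-way maps for $K \times_C X^C \to X$. (Here $K^0(X^C)$ is non-equivariant $K$-theory.) By Proposition \ref{prop funct}, $q_X(x)$ is the sum of the corresponding classes $q_{K \times_C X^C}(y \otimes \rho)$. These are in the image of $\Phi$.
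\hfill$\square$

\medskip
Corollary \ref{cor higher RR} follows from Theorem \ref{thm main}. Indeed, the Chern character identifies $\Hom(K_0(Z), \Q)$ with $\prod_j H^{2j}(Z;\Q)$, and the Chern character of $L \cap [M]$ is Poincar\'e dual to $e^{\omega}\Td(M)$.

Finally, the first claim in Corollary \ref{cor Landsman} is Theorem \ref{thm finite} for $Z = \EG/\Gamma_0$. The two points follow from it, because all linear functionals on $K_0^{\Gamma}(\EG) \otimes \Q$ factor through $\mu \otimes \Q$ if and only if that map is injective.

\begin{thebibliography}{99}

\bibitem{ASeg} M.~Atiyah and G.~Segal, On equivariant Euler characteristics, \emph{J. Geom. Phys.} 6 (1989).

\bibitem{AS} M.~Atiyah and I.~Singer, The index of elliptic operators I, \emph{Ann. of Math.} 87 (1968).

\bibitem{BCH} P.~Baum, A.~Connes and N.~Higson, Classifying space for proper actions and $K$-theory of group $C^*$-algebras, \emph{Contemp. Math.} 167 (1994).

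\bibitem{BD} P.~Baum and R.~Douglas, $K$ homology and index theory, \emph{Proc. Sympos. Pure Math.} 38 (1982).

\bibitem{BK} U.~Betke and M.~Kneser, Zerlegungen und Bewertungen von Gitterpolytopen, \emph{J. Reine Angew. Math.} 358 (1985).

\bibitem{BU} D.~Borthwick and A.~Uribe, Nearly K\"ahlerian embeddings of symplectic manifolds, \emph{Asian J. Math.} 4 (2000).

\bibitem{CKT} A.~Cannas da Silva, Y.~Karshon and S.~Tolman, Quantization of presymplectic manifolds and circle actions, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem{CF} P.~Conner and E.~Floyd, \emph{The relation of cobordism to $K$-theories}, Lecture Notes in Math. 28, Springer, 1966.

\bibitem{FP} J.~Fine and D.~Panov, Symplectic domination, \emph{Bull. Lond. Math. Soc.} 53 (2021).

\bibitem{GHW} E.~Guentner, N.~Higson and S.~Weinberger, The Novikov conjecture for linear groups, \emph{Publ. Math. IH\'ES} 101 (2005).

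\bibitem{GGK} V.~Guillemin, V.~Ginzburg and Y.~Karshon, \emph{Moment maps, cobordisms, and Hamiltonian group actions}, Amer. Math. Soc., 2002.

\bibitem{GS} V.~Guillemin and S.~Sternberg, Geometric quantization and multiplicities of group representations, \emph{Invent. Math.} 67 (1982).

\bibitem{HL} P.~Hochs and N.~P.~Landsman, The Guillemin--Sternberg conjecture for noncompact groups and spaces, \emph{J. K-Theory} 1 (2008).

\bibitem{HS} P.~Hochs and Y.~Song, An equivariant index for proper actions III: the invariant and discrete series indices, \emph{Differential Geom. Appl.} 49 (2016).

\bibitem{Landsman} N.~P.~Landsman, Functorial quantization and the Guillemin--Sternberg conjecture, in \emph{Twenty years of Bialowieza: a mathematical anthology}, World Scientific, 2005.

\bibitem{Lerman} E.~Lerman, Symplectic cuts, \emph{Math. Res. Lett.} 2 (1995).

\bibitem{LP} M.~Levine and R.~Pandharipande, Algebraic cobordism revisited, \emph{Invent. Math.} 176 (2009).

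\bibitem{Luck} W.~L\"uck, Chern characters for proper equivariant homology theories and applications to $K$- and $L$-theory, \emph{J. Reine Angew. Math.} 543 (2002).

\bibitem{MTY} Q.~Ma, S.~Tiwari and G.~Yu, Decay rate and the Baum--Connes conjecture for high rank cocompact lattices, arXiv:2612.24252.

\bibitem{MM} X.~Ma and G.~Marinescu, Generalized Bergman kernels on symplectic manifolds, \emph{Adv. Math.} 217 (2008).

\bibitem{MZ} V.~Mathai and W.~Zhang, Geometric quantization for proper actions, with an appendix by U.~Bunke, \emph{Adv. Math.} 225 (2010).

\bibitem{Meinrenken} E.~Meinrenken, Symplectic surgery and the $\Spinc$-Dirac operator, \emph{Adv. Math.} 134 (1998).

\bibitem{Ontaneda} P.~Ontaneda, Riemannian hyperbolization, \emph{Publ. Math. IH\'ES} 131 (2020).

\bibitem{OpenAI} OpenAI, A torsion-free counterexample to reduced Baum--Connes injectivity, preprint, 2026, \texttt{github.com/openai/math}.

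\bibitem{Reznikov} A.~Reznikov, Symplectic twistor spaces, \emph{Ann. Global Anal. Geom.} 11 (1993).

\bibitem{TZ} Y.~Tian and W.~Zhang, An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg, \emph{Invent. Math.} 132 (1998).

\bibitem{Weinstein} A.~Weinstein, Fat bundles and symplectic manifolds, \emph{Adv. Math.} 37 (1980).

\end{thebibliography}

\end{document}
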